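# A short proof of the theorem on triangle-different Hamiltonian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács and Soltész proved that the maximum number of Hamiltonian paths of $K_n$ with a triangle in every pairwise union equals the number of balanced bipartitions of the vertex set. We give a self-contained half-page proof by a single deletion–contraction induction. As a separate application of the same recursion, we prove their conjecture that for every fixed odd cycle the corresponding maximum is $2^{n-o(n)}$.

## 1. Introduction

Two Hamiltonian paths on the same vertex set are *$C_\ell$-different* if their union contains a cycle of length $\ell$. When $\ell=3$ we call them *triangle-different*. Let $H(n,\ell)$ be the maximum number of pairwise $C_\ell$-different Hamiltonian paths of $K_n$. A *balanced bipartition* of a set is an unordered splitting into two sides whose sizes differ by at most one. For a one-element set, one side is empty.

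**Theorem 1 (Kovács and Soltész [2]).** *For every $n\ge1$, $H(n,3)$ equals the number of balanced bipartitions of an $n$-element set. That is,*
$$
H(n,3)=\binom{n}{\lfloor n/2\rfloor}\ \text{ for odd } n,\qquad H(n,3)=\frac12\binom{n}{n/2}\ \text{ for even } n .
$$

**Previous work.** Körner, Messuti and Simonyi [1] observed the upper bound, checked that it is attained for $n\le5$, and asked whether it always is. The only earlier proof of Theorem 1 that I know is the one in [2]. It encodes paths by edge-weighted graphs consisting of ladders, an apex and a residual part. It then builds two kinds of extremal families of such graphs from each other. One direction needs the identity
$$\sum_k\binom nk\binom{k}{\lfloor k/2\rfloor}2^{n-k}=\binom{2n+1}{n},$$
and the other needs a vertex-doubling transformation with separate odd and even steps.

Kovács and Soltész also conjectured that $H(n,2k+1)=2^{n-o(n)}$ for every fixed $k$ [2, Conjecture 5.2]. In [3] they proved this when $k$ is a power of two. The general case is still listed as a conjecture in [5].

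**What is new.** Section 2 proves Theorem 1 from one lemma. The new ingredient is a stronger induction hypothesis, under which the paths and the bipartitions obey the same recurrence. The family of paths therefore never has to be enumerated. The weighted graphs, the two auxiliary families, the doubling transformation and the binomial identity are all unnecessary.

Section 3, which is not needed for Theorem 1, uses the same recursion to prove the conjecture.

**Theorem 2.** *For every fixed $k\ge1$, $H(n,2k+1)=2^{n-o(n)}$.*

**Borrowed ideas.** The local moves are due to Kovács and Soltész. The interleaving of two sequences and the two zigzag extensions below appear in the "Z-swapping" construction of [2]. Joining two strings is a special case of a merging operation used for asymptotic bounds in [3]. Merging or discarding two blocks of equal size is the classical strategy for finding a majority by comparisons; see Saks and Werman [4].

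## 2. Proof of Theorem 1

A *string* is a sequence of distinct vertices whose size (number of terms) is one of $1,2,4,8,\dots$. Let $\mathcal S$ be a partition of a set $V$ into strings. A Hamiltonian path on $V$ *fits* $\mathcal S$ if any two consecutive terms of a string are at distance two on the path. Let $\beta(\mathcal S)$ be the number of balanced bipartitions of $V$ that split no string.

**Lemma.** *If $|V|$ is odd, there are $\beta(\mathcal S)$ pairwise triangle-different Hamiltonian paths on $V$ that fit $\mathcal S$.*

*Proof.* We use induction on the number of strings.

**Case 1: no two strings have the same size.** This includes the base case of a single string. Let $X=(x_1,\dots,x_s)$ be the longest string. The other sizes are distinct powers of two below $s$, so $|V\setminus X|\le s-1$. Hence a bipartition that does not split $X$ is balanced only if its sides are $X$ and $V\setminus X$, and $|V\setminus X|=s-1$.

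So either $\beta(\mathcal S)=0$ and there is nothing to prove, or $\beta(\mathcal S)=1$ and the other strings, written one after another, form a sequence $z_1,\dots,z_{s-1}$. In the latter case the path $x_1z_1x_2\cdots z_{s-1}x_s$ fits $\mathcal S$.

**Case 2: two strings $X=(x_1,\dots,x_s)$ and $Y=(y_1,\dots,y_s)$ have the same size.** Obtain $\mathcal S'$ from $\mathcal S$ by *joining* them into the string
$$(x_s,\dots,x_1,y_1,\dots,y_s),$$
and obtain $\mathcal S''$ by deleting both, together with their vertices. Both partitions have fewer strings than $\mathcal S$, and both have an odd number of vertices. A bipartition counted by $\beta(\mathcal S)$ either has $X$ and $Y$ on the same side, or arises from one counted by $\beta(\mathcal S'')$ by adding $X$ and $Y$ to opposite sides, in one of two ways. Thus
$$\beta(\mathcal S)=\beta(\mathcal S')+2\beta(\mathcal S'').$$

Take the $\beta(\mathcal S')$ paths that induction gives for $\mathcal S'$. In addition, for each of the $\beta(\mathcal S'')$ paths $P$ that it gives for $\mathcal S''$, choose an end $z$ of $P$ and take the two extensions at $z$
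$$P\,x_1y_1x_2y_2\cdots x_sy_s\qquad\text{and}\qquad P\,y_1x_1y_2x_2\cdots y_sx_s .$$
This gives $\beta(\mathcal S)$ Hamiltonian paths on $V$, all fitting $\mathcal S$. Any two have a triangle in their union:

- Two paths for $\mathcal S'$, or extensions of two different paths $P$, have one by induction.
- The two extensions of the same $P$ give the triangle $zx_1y_1$.
- In a path for $\mathcal S'$ the vertices $x_1,y_1$ have a common neighbour, and in every extension they are adjacent. ∎

*Proof of Theorem 1.* The two colour classes of a Hamiltonian path form a balanced bipartition. Two paths with the same bipartition have a bipartite union, which contains no odd cycle. This gives the upper bound.

For odd $n$, the lower bound is the Lemma with all strings of size one. For even $n$, append a new vertex to each path of the family on $n-1$ vertices. This gives $\binom{n-1}{n/2-1}=\frac12\binom n{n/2}$ paths. ∎

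**Example.** For $n=5$, start with $X=(1)$ and $Y=(2)$. Joining them leads to the four paths $15234$, $15243$, $51324$, $53142$. Deleting them leads to $354$, $534$, $543$, each of which is then extended by $12$ and by $21$. The total is $4+2\cdot3=\binom52$.

## 3. A further application: all odd cycles

We now prove Theorem 2. The upper bound just given applies to every odd cycle, so only the lower bound is needed. By Theorem 1 we may assume $k\ge2$.

The plan is to shift one colour class along the path, so that the edge $x_1y_1$ of Case 2 becomes a subpath with $2k-1$ edges. We must then ensure that this subpath avoids the common neighbour of $x_1$ and $y_1$ in the other path.

### Step 1: running the recursion on one colouring

Fix an even $m\ge2$. Let $c$ colour $[m]=\{1,\dots,m\}$ with $m/2$ red and $m/2$ blue vertices. Start with $m$ strings of size one. While two strings have the same size $s$, choose such a pair $X=(x_1,\dots,x_s)$, $Y=(y_1,\dots,y_s)$. Make this choice by a fixed rule that depends only on the current strings and not on their colours.

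- If $X$ and $Y$ have the same colour, join them as in Section 2.
- Otherwise remove both, and call $(X,Y)$ a *ladder* of size $s$.

Strings remain monochromatic, and equally many red and blue vertices remain at all times. Among strings of distinct sizes, the longest has more vertices than all the others together. So the process stops only when no strings are left.

Thus $[m]$ is partitioned into ladders. List them as $L_1(c),L_2(c),\dots$ in nondecreasing order of size, breaking ties by order of removal.

The runs for two colourings $c,c'$ either agree throughout, or first differ at a pair $X,Y$ that one run joins and the other removes. Consecutive terms of a string stay consecutive under later joins. Hence one of the following holds.

**(a)** The colourings $c$ and $c'$ have the same list of ladders.

**(b)** After exchanging $c$ and $c'$ if necessary, $c'$ has a ladder $(X,Y)$ such that $X\cup Y$ lies in a single string of a ladder of $c$, and $x_1,y_1$ are consecutive in that string.

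There are at most $\log_2m$ possible ladder sizes, and at most $m$ possibilities for the number of ladders of each size. So there is a set $\mathcal C$ of colourings, all with the same list of ladder sizes $s_1\le\dots\le s_t$, such that
$$|\mathcal C|\ \ge\ \binom m{m/2}\Big/m^{\log_2m}\ =\ 2^{m-o(m)}.\tag{1}$$

### Step 2: the paths

Take $g\equiv1\pmod k$ with $g>2k^{t+1}$. The vertex set consists of $g$ copies of $[m]$, indexed by $\mathbb Z_g$, together with $2k$ *spare* vertices for each $j\in[t]$. For each $\mathbf c=(c_i)_{i\in\mathbb Z_g}\in\mathcal C^g$, colour copy $i$ by $c_i$ and define a Hamiltonian path $P(\mathbf c)$ as follows.

For $j\in[t]$, take the ladder $L_j(c_i)$ from each copy $i$, in the order
$$i=0,\ k^j,\ 2k^j,\ \dots,\ (g-1)k^j\pmod g .$$
Every copy occurs once, since $\gcd(g,k)=1$. Concatenate the red strings of these ladders into $r_1,\dots,r_N$ and the blue strings into $b_1,\dots,b_N$, where $N=gs_j$. Name the spare vertices for $j$, independently of $\mathbf c$, as $b_{1-k},\dots,b_0$ and $r_{N+1},\dots,r_{N+k}$. *Segment $j$* is the path
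$$b_{1-k}\ r_1\ b_{2-k}\ r_2\ \cdots\ b_{p-k}\ r_p\ \cdots\ b_N\ r_{N+k}.$$
Let $P(\mathbf c)$ be the concatenation of segments $1,\dots,t$.

Each ladder occupies a nonempty interval of subscripts, the same interval in both colours. This gives the following property.

**(∗)** In segment $j$, suppose that the subscript of a non-spare vertex $w$ differs by less than $k$ from that of a vertex of copy $i$. Then $w$ lies in copy $i+ek^j$ for some integer $e$ with $|e|<k$.

### Step 3: any two of the paths are $C_{2k+1}$-different

Let $\mathbf c\ne\mathbf c'$, and put $P=P(\mathbf c)$ and $P'=P(\mathbf c')$. Primed letters refer to $P'$.

*Suppose that (a) holds for $c_i,c_i'$ for every $i$.* Then in each segment $\{r_p,b_p\}=\{r'_p,b'_p\}$ for all $1\le p\le N$. Since the colourings differ, some segment has an index $p$ with $r'_p=b_p$. Take the least such $p$ in that segment. Then $b'_{p-k}=b_{p-k}$, either by minimality or because this vertex is spare. So the edge $b'_{p-k}r'_p$ of $P'$ joins $b_{p-k}$ to $b_p$. These vertices are at distance $2k$ on $P$, so we obtain a cycle of length $2k+1$.

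*Suppose that (b) holds for some $i$.* After exchanging $\mathbf c$ and $\mathbf c'$ if necessary, there is a ladder $L_h(c_i')=(X,Y)$ such that $X\cup Y$ lies in one string of some $L_j(c_i)$, with $x_1,y_1$ consecutive. In particular $s_j>s_h$, so $j>h$.

In segment $j$ of $P$, the vertices $x_1,y_1$ are the ends of a subpath of the form $r_q\,b_{q+1-k}\,r_{q+1}$ or $b_q\,r_{q+k}\,b_{q+1}$. Call its middle vertex $w$. The subscript of $w$ differs by $k-1$ from that of $x_1$ or $y_1$.

In segment $h$ of $P'$, we have $\{x_1,y_1\}=\{r'_p,b'_p\}$ for some $p$. These are the ends of the subpath
$$Q=r'_p\ b'_{p+1-k}\ r'_{p+1}\ \cdots\ r'_{p+k-1}\ b'_p .$$
It has $2k-1$ edges, and all its subscripts differ from $p$ by less than $k$. If $w\notin Q$, then $Q$ and $x_1wy_1$ form the required cycle.

Assume that $w\in Q$. Then $w$ is not spare, because $j\ne h$. Applying (∗) to both paths shows that the index of the copy containing $w$ is
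$$i+ek^j\equiv i+fk^h\pmod g,\qquad |e|,|f|<k .$$
Since $g>2k^{t+1}$, we have $ek^j=fk^h$ as integers. Since $j>h$, $k$ divides $f$, and so $f=0$. Thus $w$ lies in copy $i$ and in segment $h$ of $P'$, which means that $w\in X\cup Y$. But then $\mathbf c$ gives $w$ and $x_1$ the same colour. This is impossible, because they are adjacent non-spare vertices in a segment of $P$.

### Step 4: counting

We have constructed $|\mathcal C|^g$ pairwise $C_{2k+1}$-different paths on $gm+2kt$ vertices. Keep $k$ and $m$ fixed. For large $n$, take the largest $g\equiv1\pmod k$ with $gm+2kt\le n$, and append the unused vertices to every path. Then $g=n/m-O(1)$, so
$$\liminf_{n\to\infty}\frac{\log_2H(n,2k+1)}n\ \ge\ \frac{\log_2|\mathcal C|}{m}.$$
By (1), the right side tends to $1$ as $m\to\infty$. This proves Theorem 2. ∎

Theorem 2 does not settle the stronger conjecture [2, Conjecture 5.1] that $H(n,2k+1)$ is exactly the number of balanced bipartitions for all large $n$.
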